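\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gq}{\mathfrak{q}}
\newcommand{\gI}{\mathfrak{I}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{N}
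\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Minimal weights of Hilbert modular forms]{A short proof of the minimal weight theorem for Hilbert modular forms in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p$ unramified in a totally real field, Diamond and Kassaei showed that a mod $p$ Hilbert modular form whose weight lies outside the minimal cone is divisible by a specific partial Hasse invariant. We give a short proof that uses no stratification, no auxiliary Shimura variety and no level structure at $p$. It rests on one exact sequence, which computes the Lie algebra of the quotient of an abelian scheme by a subgroup of its Frobenius kernel.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real field $F$ of degree $d>1$ and a prime $p$ unramified in $F$. The weight of a non-zero mod $p$ Hilbert modular form for $F$ can have negative entries, as the partial Hasse invariants show. Andreatta and Goren asked in \cite[15.8]{AG} whether these invariants are the only source of negativity. Diamond and Kassaei \cite{DK1} showed that they are, by means of a divisibility criterion. This note gives a simpler proof of that criterion.

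To state it, let $\gI$ be a fractional ideal of $F$, and let $\gn$ be a non-zero ideal of $\CO_F$, prime to $p$ and divisible by an integer greater than $3$. Write $X^\gI$ for the $\gI$-polarized Hilbert modular variety of level $\Gamma(\gn)$ over $\Fpbar$. The Frobenius automorphism $\sigma$ of $\Fpbar$ permutes the set $\BB$ of ring homomorphisms $\CO_F\to\Fpbar$. Its orbits are the sets $\BB_\gp=\{\beta:\ker\beta=\gp\}$ for $\gp\mid p$, and $\BB_\gp$ has $f_\gp=[\CO_F/\gp:\mathbb{F}_p]$ elements. The Hodge bundle on $X^\gI$ is a sum of line bundles $\omega_\beta$ indexed by $\BB$, and for $\kk=\sum k_\beta\ee_\beta\in\ZZ^\BB$ we put
\[
\omega^\kk=\bigotimes_\beta\omega_\beta^{k_\beta},\qquad
M^\gI_\kk=M^\gI_\kk(\gn,\Fpbar)=H^0(X^\gI,\omega^\kk).
\]
The partial Hasse invariant $H_\beta$ has weight $\hh_\beta=p\ee_{\sigma^{-1}\beta}-\ee_\beta$.

\begin{theorem}[{\cite[Theorem 5.1]{DK1}}]\label{thm:main}
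Let $\kk\in\ZZ^\BB$ and $\beta\in\BB_\gp$ satisfy $pk_\beta<k_{\sigma^{-1}\beta}$. Then multiplication by $H_\beta$ is an isomorphism
\[
M^\gI_{\kk-\hh_\beta}\stackrel{\sim}{\lra}M^\gI_\kk .
\]
If $f_\gp=1$, so that the hypothesis reads $k_\beta<0$, then moreover $M^\gI_\kk=0$.
\end{theorem}

Let $C^{\min}\subset\QQ^\BB$ be the cone defined by the inequalities $px_\beta\ge x_{\sigma^{-1}\beta}$, and let $C^{\mathrm{Hasse}}$ be the cone spanned by the $\hh_\beta$. As in \cite{DK1}, the theorem has the following consequence. Its last assertion was obtained independently by Goldring and Koskivirta \cite{GK}.

\begin{corollary}\label{cor:main}
Every non-zero $f\in M^\gI_\kk$ is a monomial in the partial Hasse invariants times a form whose weight lies in $C^{\min}$. In particular $\kk\in C^{\mathrm{Hasse}}$.
\end{corollary}

When $f_\gp>1$, the proof in \cite{DK1} uses a theorem of Tian and Xiao \cite{TX}, which builds on work of Helm \cite{H}. It identifies the zero locus $Z$ of $H_\beta$ with a $\PP^1$-bundle over a quaternionic Shimura variety, by way of unitary Shimura varieties. The later proof in \cite{DK2}, which also covers ramified $p$, uses instead the stratification at Iwahori level studied in \cite{ERX}. Both papers treat split primes by a separate argument on the strata of Goren and Oort \cite{GO}.

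Our point for $f_\gp>1$ is that one does not need a fibration of $Z$. It is enough to have a projective line through each point, and such lines can be written down directly. Over $Z$, the universal abelian scheme is the quotient of an abelian scheme $B$ by a line in a certain plane in $\Lie(B)$, and we let this line move. For $f_\gp=1$, the partial Frobenius at $\gp$ multiplies $k_\beta$ by $p$, and so \emph{lowers} it when it is negative. A power of $H_\beta$ raises it back, and a comparison of dimensions gives the theorem. Apart from general facts on group schemes, we quote only the foundational statements (F1)--(F4) below, none of which involves Hasse invariants or their zero loci.

These constructions have a history. Moving a subgroup $\alpha_p$ inside $\alpha_p^2$ is the pencil of Moret-Bailly \cite{MB}. It was applied to Hilbert modular surfaces by Bachmat and Goren \cite{BG}, and at totally ramified primes in \cite{AG2}. Our lines are in essence those of \cite{TX}, and the idea of restricting a form to them is from \cite{DK1}. A footnote in \cite{DK3} remarks that related maps between strata could be built directly with Dieudonn\'e modules. Lemma~\ref{lem:lie} is the familiar tangent sequence of a quotient by a foliation (cf.\ \cite{Ek}), and the partial Frobenius is standard (see \cite[\S9.8]{DS}). The closest precedent for our dimension count is due to Deo, Dimitrov and Wiese \cite[\S1.4]{DDW}. They rule out cusp forms of weight zero at $\gp$ by showing that a partial Frobenius is both injective and nilpotent on them.

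\section{Hilbert modular varieties}\label{sec:HMV}

All base schemes are of finite type over $\Fpbar$. An \emph{abelian scheme with real multiplication} is an abelian scheme $A/S$ of relative dimension $d$ with an action of $\CO_F$. Its dual $A^\vee$ is another such, and all homomorphisms between them are taken to be $\CO_F$-linear. As $p$ is unramified, an $\CO_F\otimes\CO_S$-module $\Lambda$ is the direct sum of the submodules $\Lambda_\beta$ on which $\CO_F$ acts through $\beta\in\BB$. Its Frobenius twist satisfies $(\Lambda_\beta)^{(p)}=(\Lambda^{(p)})_{\sigma\beta}$.

We call $A$ a \emph{Hilbert--Blumenthal abelian scheme} (HBAS) if every $\Lie(A)_\beta$ has rank one. Let $\CP_A$ be the \'etale sheaf of symmetric homomorphisms $A\to A^\vee$. We use two basic facts.

\begin{itemize}
\item[(F1)] For any abelian scheme $A/S$ with real multiplication, each summand $H^1_{\mathrm{dR}}(A/S)_\beta$ has rank two \cite[1.3]{R}. The Hodge exact sequence therefore gives $\rk\Lie(A)_\beta+\rk\Lie(A^\vee)_\beta=2$.
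\item[(F2)] If $A$ is an HBAS, then $\CP_A$ is a locally constant sheaf of invertible $\CO_F$-modules, compatible with base change, in which the polarizations define a notion of positivity. Moreover $A\otimes_{\CO_F}\CP_A\to A^\vee$ is an isomorphism. See \cite[1.13, 1.17]{R} and \cite[3.6]{AG}.
\end{itemize}

An \emph{$\gI$-polarization} of an HBAS is an isomorphism $\lambda:\CP_A\to\gI$ respecting positivity. The smooth scheme $X^\gI$ classifies triples $(A,\lambda,\eta)$, where $(A,\lambda)$ is an $\gI$-polarized HBAS and $\eta:(\CO_F/\gn)^2\to A[\gn]$ is an $\CO_F$-linear isomorphism. For totally positive $a\in F$, scaling $\lambda$ by $a$ identifies $X^\gI$ with $X^{a\gI}$, compatibly with the universal abelian schemes. The irreducibility theorem for these moduli spaces (\cite{R}, \cite[2.4]{DP}) gives:

\begin{itemize}
\item[(F3)] The group $\GL_2(\CO_F/\gn)$, acting on $\eta$, permutes the connected components of $X^\gI$ transitively.
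\end{itemize}

Both $\lambda$ and $\eta$ can be transported along isogenies. Let $\phi$ be a quasi-isogeny from an $\gI$-polarized HBAS $A$ to an HBAS $A'$. Then $\mu\mapsto\phi^*\mu=\phi^\vee\mu\phi$ embeds $\CP_{A'}$ in the constant sheaf $\CP_A\otimes\QQ=F$, respecting positivity. By (F2) the image is locally constant. So on each connected component of the base, $A'$ is $\gI'$-polarized for a fractional ideal $\gI'$ which can be computed at any one geometric point. Level structures are carried along by isogenies of $p$-power degree, as these are isomorphisms on $\gn$-torsion.

\begin{lemma}\label{lem:pol}
Suppose that $\phi$ is an isogeny of degree $\Nm\gq$ whose kernel is killed by the prime ideal $\gq$. Then $\gI'=\gq\gI$.
\end{lemma}

\begin{proof}
Work at a geometric point, and write $\gI'=\ga\gI$ with $\ga\subset\CO_F$. Any $a\in\gq$ factors as $\phi'\phi$ on $A$, so that $a^2\mu=\phi^*(\phi'^*\mu)$ for all $\mu\in\CP_A$. Thus $a^2\in\ga$, and $\ga$ is a power of $\gq$. By (F2), a non-zero $\mu\in\CP_{A'}$ has degree $[\CP_{A'}:\CO_F\mu]^2$, and likewise on $A$. Since $\deg\phi^*\mu=(\deg\phi)^2\deg\mu$, we get $\Nm\ga=\deg\phi=\Nm\gq$.
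\end{proof}

\section{Hilbert modular forms in characteristic $p$}

Let $A$ be the universal abelian scheme over $X^\gI$, so that $\omega_\beta$ is the dual of $\Lie(A)_\beta$. Up to isomorphism, $M^\gI_\kk$ depends on $\gI$ only through its strict ideal class. Since $d>1$, the Koecher principle (\cite[\S\S4--5]{R}, \cite{Ch}) gives:

\begin{itemize}
\item[(F4)] The space $M^\gI_\kk$ is finite-dimensional for every $\kk\in\ZZ^\BB$.
\end{itemize}

The Lie algebra of any abelian scheme in characteristic $p$ carries the \emph{$p$-operation}, which raises an invariant derivation to its $p$-th power. This map is $p$-linear and functorial. In the presence of real multiplication it therefore sends the $\sigma^{-1}\beta$-component into the $\beta$-component. Its linearization is the differential of the Verschiebung $\Ver:A^{(p)}\to A$. (We need this only over the reduced scheme $X^\gI$, where it can be checked on fibres; see \cite[\S15]{Mu}.)

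By definition, $H_\beta$ is the component $\omega_\beta\to\omega_{\sigma^{-1}\beta}^p$ of $\Ver^*$. So the zero scheme of $H_\beta$ is the locus where the $p$-operation kills $\Lie(A)_{\sigma^{-1}\beta}$. The next lemma is well known, and we include a proof (compare \cite[\S1.2]{DDW}).

\begin{lemma}\label{lem:zeros}
On each connected component of $X^\gI$, the form $H_\beta$ vanishes somewhere but not everywhere. Hence multiplication by $H_\beta$ is injective, and a form divisible by every power of $H_\beta$ is zero.
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve over $\Fpbar$. Then $E\otimes_\ZZ\CO_F$ is an HBAS, whose $p$-operation is zero if $E$ is supersingular and bijective if $E$ is ordinary. For a prime $\gq\nmid p$, dividing by a subgroup isomorphic to $\CO_F/\gq$ preserves the Lie algebra with its $p$-operation, and multiplies the polarization module by $\gq$ (Lemma~\ref{lem:pol}). After finitely many such steps we reach the strict class of $\gI$. By (F3), a suitable level structure then puts the resulting point on any given component. This proves the first assertion. The others follow from it and Krull's intersection theorem, because the components are integral.
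\end{proof}

\section{Inseparable quotients}

Let $A/S$ be any abelian scheme with real multiplication. By a \emph{$p$-subbundle} of $\Lie(A)$ we mean a local direct summand $\fg$ which is stable under $\CO_F$ and the $p$-operation. We recall the theory of group schemes of height one \cite[VII$_{\mathrm A}$, \S7]{SGA3}. A $p$-subbundle of rank $r$ is the Lie algebra of an $\CO_F$-stable, finite locally free subgroup $G$ of rank $p^r$ in the kernel of $\Fr_A:A\to A^{(p)}$. The formation of $G$ commutes with base change, and a homomorphism out of $G$ is trivial if its differential is. We write $A/\fg$ for the abelian scheme $A/G$.

\begin{lemma}\label{lem:lie}
There is an $\CO_F$-linear exact sequence
\[
0\lra\Lie(A)/\fg\lra\Lie(A/\fg)\lra\fg^{(p)}\lra0 .
\]
\end{lemma}

\begin{proof}
Let $\phi:A\to A/\fg$ be the quotient map, and write $\Fr_A=\psi\phi$. Then $\phi^{(p)}\psi=\Fr_{A/\fg}$, as one sees by composing with $\phi$. Frobenius has differential zero, while $\ker d\phi=\fg$ and $\ker d\phi^{(p)}=\fg^{(p)}$. So $d\phi$ and $d\psi$ induce a complex of vector bundles as displayed, and we may check its exactness on geometric fibres. There the first map is injective, with image of dimension $d-r$. The kernel of the second map is $\Lie(\ker\psi)$, which has dimension at most $d-r$ because $\ker\psi$ has order $p^{d-r}$. This gives exactness in the middle, and surjectivity follows by counting dimensions.
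\end{proof}

The first application is the partial Frobenius.

\begin{lemma}\label{lem:frob}
For each $\gp\mid p$ there is a morphism $\Fr_\gp:X^\gI\to X^{\gp\gI}$, surjective on $\Fpbar$-points, such that $\Fr_\gp^*\omega_\gamma$ is isomorphic to $\omega^p_{\sigma^{-1}\gamma}$ for $\gamma\in\BB_\gp$ and to $\omega_\gamma$ for $\gamma\notin\BB_\gp$.
\end{lemma}

\begin{proof}
Let $A$ be the universal abelian scheme. Then $\fg=\bigoplus_{\gamma\in\BB_\gp}\Lie(A)_\gamma$ is a $p$-subbundle, and it corresponds to the $\gp$-torsion of $\ker\Fr_A$. By Lemma~\ref{lem:lie}, $A/\fg$ is an HBAS whose Hodge bundle has the stated components. It is $\gp\gI$-polarized by Lemma~\ref{lem:pol} and inherits a level structure, so it defines $\Fr_\gp$.

Composing these morphisms over all the primes above $p$, in any order, amounts to dividing by the whole of $\ker\Fr_A$. We have $\Fr_A^*\mu^{(p)}=p\mu$ for $\mu\in\CP_A$, so the composite sends $(A,\lambda,\eta)$ to $(A^{(p)},p\lambda^{(p)},\eta^{(p)})$. This is a bijection on $\Fpbar$-points. Taking the given $\Fr_\gp$ as the last factor shows that it is surjective.
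\end{proof}

The second application produces the projective lines.

\begin{lemma}\label{lem:pencil}
Suppose that $\alpha=\sigma^{-1}\beta$ is different from $\beta$, and let $Z\subset X^\gI$ be the zero scheme of $H_\beta$. There are a rank two vector bundle $L$ on $Z$, a section $s$ of the bundle of lines $P=\PP(L)\to Z$, and a morphism $u:P\to X^\gI$ such that $u\circ s$ is the inclusion of $Z$ and, up to twists by line bundles from $Z$,
\[
u^*\omega_\alpha\cong\CO_P(-1),\qquad u^*\omega_\beta\cong\CO_P(p),\qquad
u^*\omega_\gamma\cong\CO_P\quad(\gamma\neq\alpha,\beta).
\]
\end{lemma}

\begin{proof}
Let $A$ be the universal abelian scheme restricted to $Z$, so that the $p$-operation kills $\Lie(A)_\alpha$. A totally positive element of $\gI$ generating $\gI/p\gI$ gives an isogeny $A\to A^\vee$ of degree prime to $p$. Hence the $p$-operation also kills $\Lie(A^\vee)_\alpha$, and we may form
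\[
C=A^\vee/\Lie(A^\vee)_\alpha,\qquad B=C^\vee .
\]
Dual to the quotient map is an isogeny $\psi:B\to A$ of degree $p$. For $\gamma=\alpha$, for $\gamma=\beta$, and for all other $\gamma$, the rank of $\Lie(C)_\gamma$ is respectively $0$, $2$ and $1$, by Lemma~\ref{lem:lie}. By (F1), the corresponding ranks for $B$ are $2$, $0$ and $1$.

Put $L=\Lie(B)_\alpha$. The $p$-operation sends $L$ into $\Lie(B)_\beta=0$, and $\CO_F$ acts on $L$ by scalars. So, after any base change, \emph{every} line subbundle of $L$ is a $p$-subbundle. In particular we can divide by the tautological one:
\[
\phi:B_P\lra A'=B_P/\CO_P(-1).
\]
The Frobenius twist of $\CO_P(-1)$ is $\CO_P(-p)$, with $\CO_F$ acting through $\sigma\alpha=\beta$. Thus Lemma~\ref{lem:lie} gives
\[
\Lie(A')_\alpha\cong L_P/\CO_P(-1)\cong\CO_P(1)\otimes\det L_P,\qquad
\Lie(A')_\beta\cong\CO_P(-p),
\]
and $\Lie(A')_\gamma\cong\Lie(B_P)_\gamma$ for all other $\gamma$. So $A'$ is an HBAS, and its Hodge bundle has the required components.

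To define $s$, consider $d\psi:L\to\Lie(A)_\alpha$. On each geometric fibre its kernel has dimension at most one, since $\ker\psi$ has order $p$. This map is therefore surjective, and its kernel is a line subbundle $\ell\subset L$. Let $s:Z\to P$ be the corresponding section. Then $\psi$ factors through $s^*A'=B/\ell$. The induced isogeny $s^*A'\to A$ has degree one, and we use it to identify $s^*A'$ with $A$.

Finally, transport the polarization and level structure from $A_P$ to $A'$ along the quasi-isogeny $\phi\psi_P^{-1}$, as in \S\ref{sec:HMV}. This quasi-isogeny is the identity along $s$, and $s(Z)$ meets every connected component of $P$. Hence $A'$ is $\gI$-polarized, and it defines a morphism $u:P\to X^\gI$ for which $u\circ s$ is the inclusion.
\end{proof}

\section{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Multiplication by $H_\beta$ is injective by Lemma~\ref{lem:zeros}. The rest of the argument depends on $f_\gp$.

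\medskip
\noindent\emph{Case (1): $f_\gp>1$.} Let $f\in M^\gI_\kk$, and take $Z$, $P$, $s$ and $u$ from Lemma~\ref{lem:pencil}. Over a sufficiently small affine open $U\subset Z$ we have $P_U\cong\PP^1_U$ and
\[
u^*\omega^\kk|_{P_U}\cong\CO(pk_\beta-k_{\sigma^{-1}\beta}).
\]
The degree is negative, so this bundle has no non-zero section. Thus $u^*f=0$, and $f|_Z=s^*u^*f=0$. As $Z$ is the zero \emph{scheme} of $H_\beta$, this says that $H_\beta$ divides $f$.

\medskip
\noindent\emph{Case (2): $f_\gp=1$.} Now $k_\beta<0$ and $\hh_\beta=(p-1)\ee_\beta$, so Lemma~\ref{lem:frob} gives $\Fr_\gp^*\omega^\kk\cong\omega^{\kk+k_\beta\hh_\beta}$. Pull-back by $\Fr_\gp$ is injective on sections, because $\Fr_\gp$ is surjective on closed points and its target is reduced. For every $\gI$ we therefore have injections
\[
M^{\gp\gI}_\kk\xrightarrow{\ \Fr_\gp^*\ }M^\gI_{\kk+k_\beta\hh_\beta}
\xrightarrow{\ H_\beta^{-k_\beta-1}\ }M^\gI_{\kk-\hh_\beta}
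\xrightarrow{\ H_\beta\ }M^\gI_\kk .
\]
So the dimensions of the spaces $M^{\gp^n\gI}_\kk$, which are finite by (F4), form a non-increasing sequence in $n$. This sequence is periodic, since the strict class group is finite, and hence it is constant. All three injections are therefore bijective.

The weights $\kk-n\hh_\beta$ with $n\ge0$ also have negative $\beta$-component, so the same conclusion holds for them. Every $f\in M^\gI_\kk$ is thus divisible by all powers of $H_\beta$, and $f=0$ by Lemma~\ref{lem:zeros}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Lemma~\ref{lem:zeros} we can write $f=g\prod_\beta H_\beta^{n_\beta}$, where $n_\beta\ge0$ and no $H_\beta$ divides $g$. The weight $\sum w_\beta\ee_\beta$ of $g$, which is the filtration of $f$ in the sense of \cite[8.19]{AG}, lies in $C^{\min}$ by Theorem~\ref{thm:main}. Iterating the inequalities $pw_\beta\ge w_{\sigma^{-1}\beta}$ around the orbit $\BB_\gp$ gives $p^{f_\gp}w_\beta\ge w_\beta$, so $w_\beta\ge0$. Each $\ee_\beta$ lies in $C^{\mathrm{Hasse}}$, because
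\[
(p^{f_\gp}-1)\ee_\beta=\sum_{i=0}^{f_\gp-1}p^i\hh_{\sigma^{-i}\beta}\qquad(\beta\in\BB_\gp).
\]
Hence so does $\kk=\sum w_\beta\ee_\beta+\sum n_\beta\hh_\beta$.
\end{proof}

\end{document}
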